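\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Ball}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title{The minimal number of oscillator populations for learning chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textbf{Abstract:}
We study de Jong's mean field reservoir computer. It consists of a few populations of forced Kuramoto oscillators whose average phases are read out, fitted to the input by ridge regression and fed back into the forcing. Simulations suggested that at least 4 populations are needed to learn chaotic dynamics. We prove that fewer suffice and determine the exact thresholds. Three populations learn the classical Lorenz system to any accuracy, including its physical measure and Lyapunov exponents. With two or fewer, the error on this task has a positive lower bound that is uniform in all parameters. Two populations can still learn chaos: they learn a Lorenz attractor of Shimizu--Morioka type from two linear observables, while one population cannot sustain chaos. In any dimension $M$, we show that $M$ populations learn every quadratic vector field whose quadratic terms share a linear factor. The positive results concern the weights that training actually returns.

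\noindent\textbf{Keywords:} reservoir computer, Kuramoto model, Ott--Antonsen Ansatz, Lorenz attractor, singular perturbations
\end{quote}

\section{Introduction}

A reservoir computer drives a fixed dynamical system with a time series and trains only a linear map on measurements of its state \cite{JH04}. When the reservoir is a physical system, every measured quantity has a cost. It is therefore natural to ask how few of them are needed for a given task.

De Jong, Notsu and Nakajima \cite{dJNN25} used a forced Kuramoto network as the reservoir and reproduced the Lorenz attractor numerically by measuring 1000 oscillators; see also \cite{ZKdJ26}. De Jong \cite{dJ25} then split the network into $P$ populations and measured only the average phase of each. In the continuum limit the Ott--Antonsen Ansatz \cite{OA08} reduces this reservoir to $P$ complex ODEs. For the Lorenz system his simulations failed with $P=2,3$, gave a deformed chaotic attractor with $P=4$, and matched the leading Lyapunov exponent with $P=6$. He presented this as evidence that chaotic targets require at least 4 populations.

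We keep the network, the read-out and the training rule of \cite{dJ25} and prove the following. The word \emph{learnable} is made precise in Definition~\ref{def:learn}. It asks for arbitrarily accurate prediction and for an arbitrarily accurate copy of the target vector field on an attracting invariant manifold.

\begin{theorem}\label{thm:main}
For the mean field reservoir computer trained by ridge regression:
\begin{itemize}
\item[(a)] A typical solution of the classical Lorenz system is learnable with $3$ populations, and not with fewer.
\item[(b)] There is a time series generated by a Lorenz attractor that is learnable with $2$ populations. One population cannot sustain chaos.
\end{itemize}
\end{theorem}

We know of no earlier proof that this reservoir learns a chaotic system, for any $P$. Chiba, Taniguchi and Sumi \cite{CTS24} prove approximation properties of a Kuramoto reservoir with order parameter read-out, comparable to those of a Fourier basis. Bick, Panaggio and Martens \cite{BPM18} found chaos numerically in two phase-lagged Kuramoto populations, without a learning task. Hart, Hook and Dawes \cite{HHD20} prove that suitable weights exist for large echo state networks and structurally stable targets. Small models of the Lorenz system have been found numerically, such as reservoirs with 20 nodes \cite{Jau24} and feedforward networks with four hidden neurons \cite{LR19}.

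Our proofs use several known ideas. We work in a regime where the reservoir is nearly linear and the read-out is quadratic, a combination studied in \cite{Bol21,GBGB21}. Fast-slow separation was proposed as a way to stabilize reservoirs by Oishi et al.\ \cite{OYSS26}, who check normal attraction numerically. Approximating products by squares of nearly parallel linear forms is the border rank phenomenon \cite{BLR80}. The Shimizu--Morioka system is a normal form for a symmetric triple zero eigenvalue \cite{SST93}. What is new is that the forced Kuramoto equations can realize these mechanisms with $P$ equal to the dimension of the input, and that ridge regression provably finds the required weights.

The results are the following:
\begin{itemize}
\item[-] What training learns: a fast, weakly driven reservoir learns an explicit least squares projection of the target vector field (Proposition~\ref{prop:proj}).
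\item[-] Too few populations: with fewer populations than input components, the error is bounded below uniformly in the parameters (Theorem~\ref{thm:lower}).
\item[-] Two populations: at explicit parameters the anti-phase mode follows its input without lag. This supplies a third slow variable, which is enough for chaos (Theorem~\ref{thm:two}).
\item[-] Three populations: strong coupling and detuning produce the products in the Lorenz equations. The construction works in every dimension (Theorem~\ref{thm:M}, Corollary~\ref{cor:lorenz}).
\end{itemize}
Section~\ref{sec:setup} describes the reservoir and the task. Section~\ref{sec:results} contains the results and Section~\ref{sec:conc} discusses their limits. The singular perturbation argument and the facts about Lorenz attractors are in the Appendix.

\section{Reservoir computing by oscillator populations}\label{sec:setup}

\subsection{Continuum Limit (CL) oscillator network}

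Let $u(t)\in\R^M$ be the input. Population $j\in\{1,\dots,P\}$ is forced by the component $u_{\ell_j}$. Its natural frequencies have a Cauchy distribution with centre $\omega_j$ and width $\Delta>0$. Its order parameter $z_j=\rho_j\exp(\ii\psi_j)$ obeys \cite{dJ25}
\begin{equation}\label{eq:z}
\dot z_j=(\ii\omega_j-\Delta)z_j+\tfrac12\big(H_j-\overline{H_j}\,z_j^2\big),\qquad
H_j=\frac KP\sum_{k=1}^Pz_k+F\exp(\ii c\,u_{\ell_j}).
\end{equation}
Here $K\ge0$ is the coupling, $F\ge0$ the forcing and $c$ the input scaling of \cite{dJNN25}, which also appears in the chaotic experiments of \cite{dJ25}. (The mean field is written with $M$ in place of $P$ in \cite{dJ25}. Our constructions have $P=M$, and our lower bound does not use \eqref{eq:z}.) In polar form,
\begin{equation}\label{eq:polar}
\begin{aligned}
\dot\rho_j&=-\Delta\rho_j+\frac{1-\rho_j^2}{2}\Big[\frac KP\sum_k\rho_k\cos(\psi_k-\psi_j)+F\cos(cu_{\ell_j}-\psi_j)\Big],\\
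\dot\psi_j&=\omega_j+\frac{1+\rho_j^2}{2\rho_j}\Big[\frac KP\sum_k\rho_k\sin(\psi_k-\psi_j)+F\sin(cu_{\ell_j}-\psi_j)\Big].
\end{aligned}
\end{equation}
The read-out is the one used for the Lorenz system in \cite{dJ25},
\[
h(\psi)=[1,\sin\psi,\sin^2\psi]\in\R^{2P+1}.
\]
The reservoir is deployed in three phases, each of fixed positive duration.
\begin{itemize}
\item[1.] \textbf{Wipe-out:} Equation \eqref{eq:z} is driven by $u$ on $[-T_{\rm wipe},0]$.
\item[2.] \textbf{Training:} It is driven further on $[0,T_{\rm train}]$. With $\langle\cdot\rangle$ the time average over this interval, $\|\cdot\|$ the Frobenius norm and $\beta\ge0$, we set
\[
W^{\rm out}=\arg\min_W\ \langle|Wh(\psi)-u|^2\rangle+\beta\|W\|^2 .
\]
\item[3.] \textbf{Testing:} From $t=T_{\rm train}$ on, $u$ is replaced by the prediction $\hat u=W^{\rm out}h(\psi)$. We call the resulting system the autonomous reservoir and compare $\hat u$ with $u$ for a time $T_{\rm test}$.
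\end{itemize}

\subsection{Learning a task}

A \emph{task} consists of a polynomial vector field $f$ on $\R^d$, a solution $v^*(t)$ and a linear observation $u=Cv^*$. Fix $r\ge2$ and a closed ball $\Ball\subset\R^d$ whose interior contains $v^*$ during all three phases. A \emph{configuration} is a choice of $\ell_j,\omega_j,\Delta,K,F,c,\beta$ and of a nonempty open set of initial states.

\begin{definition}\label{def:learn}
A configuration \emph{learns the task to accuracy $\delta$} if the following holds for each of its initial states.
\begin{itemize}
\item[(i)] $|\hat u(t)-u(t)|\le\delta$ throughout testing.
\item[(ii)] The autonomous reservoir has a locally invariant manifold, parametrized by $v\in\Ball$, on which $|\hat u-Cv|\le\delta$ and $\dot v=\hat f(v)$ with $\|\hat f-f\|_{C^r(\Ball)}\le\delta$.
\item[(iii)] This manifold is normally attracting with rate at least $1/\delta$. The testing solution starts on the stable fibre of a point within $\delta$ of $v^*(T_{\rm train})$.
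\end{itemize}
The task is \emph{learnable with $P$ populations} if such a configuration exists for every $\delta>0$, $r$ and $\Ball$.
\end{definition}

A solution is called \emph{typical} for an attractor if it starts in a trapping region of the attractor and its forward orbit accumulates on all of it.

\section{Results}\label{sec:results}

\subsection{Fast reservoirs: training projects the vector field}\label{sec:fast}

Both constructions below depend on a small parameter $\eps>0$ and an order $n\in\{1,2\}$. We take
\begin{equation}\label{eq:scal}
c=\eps^{n+1},\qquad 0\le\beta\le c^5,
\end{equation}
and we let $\eps K,\eps F,\eps\Delta,\eps\omega_j$ be smooth functions of $\eps\ge0$. In the time $t/\eps$, the system \eqref{eq:polar} then extends smoothly to $\eps=0$. The first of four hypotheses is:
\begin{itemize}
\item[(H1)] For $u=0$ and $\eps=0$ this system has an equilibrium $(\rho^*,\psi^*)$ with $\rho^*_j>0$ and $\cos\psi_j^*\ne0$. Its linearization is Hurwitz, that is, all eigenvalues have negative real part.
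\end{itemize}
The equilibrium continues smoothly in $\eps$, and we keep its name. Around it we use the coordinates $\xi=(a,\sigma)$, where
\[
a_j=\frac{\rho_j-\rho_j^*}{c\,\rho_j^*},\qquad
\sigma_j=\frac{\sin\psi_j-\sin\psi_j^*}{c\,\cos\psi_j^*}.
\]
By Taylor's formula,
\begin{equation}\label{eq:xi}
\eps\dot\xi=A\xi+Bu+c\,g(\xi,u,\eps),
\end{equation}
where $g$ is smooth and the matrices $A,B$ depend smoothly on $\eps$. The components of $h$ span exactly the same functions as $1,\sigma_j,\sigma_j^2$. Put $S=-A^{-1}B$.

\begin{lemma}\label{lem:track}
Assume (H1). For all initial states in a neighbourhood of the equilibrium that does not depend on $\eps$, and uniformly during training,
\[
\xi=\sum_{k=0}^n\eps^kA^{-k}S\,u^{(k)}+O(c).
\]
\end{lemma}

The matrices $A^{-k}S$ are the Taylor coefficients at $s=0$ of the transfer function $(s-A)^{-1}B$. The other hypotheses describe the reservoir in coordinates adapted to the task.
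\begin{itemize}
\item[(H2)] There are linear coordinates $(v,y)\in\R^d\times\R^{2P-d}$ for $\xi$, and a new input variable $e\in\R^M$, with
\[
\sigma=L_\eps v,\qquad u=R_\eps\sigma+\Gamma_\eps e,
\]
in which \eqref{eq:xi} becomes
\begin{equation}\label{eq:std}
\dot v=Jv+E_1e+E_2y+O(\eps),\qquad \eps\dot y=-Gy+E_3e+O(\eps).
\end{equation}
Here $-G$ is Hurwitz and each $O(\eps)$ is $\eps$ times a smooth function of $(v,y,e,\eps)$. The matrices $L_\eps,R_\eps,\Gamma_\eps$ are smooth in $\eps\ge0$, with $R_0L_0=C$, $\Gamma_0=0$ and $\|\Gamma_\eps^{-1}\|=O(\eps^{-n})$.
\item[(H3)] With $E=E_1+E_2G^{-1}E_3$, there is a polynomial $q$ such that $f(v)=Jv+Eq(v)$. During training, $v=v^*+O(\eps)$, $e=q(v^*)+O(\eps)$ and $y=O(1)$.
\item[(H4)] The $2P+1$ functions $1$, $(L_0v)_j$, $(L_0v)_j^2$ are linearly independent along the training data $v^*$.
\end{itemize}
Let $\Pi$ be the least squares projection onto the span of the functions in (H4), for the inner product $\langle p_1(v^*)p_2(v^*)\rangle$. We apply it to each component of $q$.

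\begin{proposition}\label{prop:proj}
Assume (H1)--(H4) and put $f_0=Jv+E\,\Pi q$. For small $\eps$ the trained autonomous reservoir has a normally attracting, locally invariant manifold over $\Ball$ on which
\[
\hat f=f_0+O(\eps)\ \text{ in }C^r(\Ball),\qquad \hat u=Cv+O(\eps).
\]
Moreover, for each $\delta>0$ there is $\delta'>0$, depending only on $\delta$, $\Ball$ and the task, with the following property. If $\|f_0-f\|_{C^r(\Ball)}\le\delta'$, then the task is learned to accuracy $\delta$ for all small $\eps$.
\end{proposition}

Both statements are proved in Appendix~\ref{app:fast}. To learn a task, it remains to design a reservoir whose $P$ squares nearly span the nonlinear terms of $q$.

\subsection{CL-reservoir for $P<M$: a uniform lower bound on the error}

\begin{theorem}\label{thm:lower}
Let $u$ be continuous on a compact interval $I$, and suppose that no nonzero polynomial vanishes on $u(I)$. Then there is $\delta_0>0$ such that, for all $P<M$, all matrices $W$ and all measurable phase histories $\psi(t)$,
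\[
\frac1{|I|}\int_I|Wh(\psi(t))-u(t)|^2\,dt\ge\delta_0 .
\]
\end{theorem}

\begin{proof}
The output $Wh(\psi)$ is a quadratic function of at most $M-1$ variables $\sin\psi_j$. Composition with this function is a linear map from polynomials of degree at most $m$ in $M$ variables to polynomials of degree at most $2m$ in $M-1$ variables. Fix $m$ so large that
\[
\binom{m+M}{M}>\binom{2m+M-1}{M-1}.
\]
For $M=3$ one can take $m=8$. The map then has a kernel. So for every $W$ there is a polynomial $p$ of degree at most $m$, with coefficient vector of norm one, such that $p(Wh(\psi))=0$ for all $\psi$.

Such polynomials are uniformly bounded and uniformly Lipschitz on a ball containing the $1$-neighbourhood of $u(I)$. Treating the cases $|Wh-u|\le1$ and $|Wh-u|>1$ separately gives $|p(u)|\le C_1|Wh-u|$, with $C_1$ independent of $W$. Finally, $\int_Ip(u)^2\,dt$ is continuous and positive on the compact set of normalized $p$, so it has a positive minimum.
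\end{proof}

The bound applies to both training and testing, whatever the parameters of the reservoir.

\subsection{CL-reservoir for $P=M=2$: learning a Lorenz attractor}\label{sec:two}

Let $\alpha,\lambda,\eta>0$ and $\gamma\ge0$. We consider the task
\begin{equation}\label{eq:SM}
\dot X=Y,\qquad \dot Y=-\lambda Y+X-XZ,\qquad \dot Z=-\alpha Z+X^2+\gamma Z^2,\qquad
u=(\eta Z+X,\ \eta Z-X).
\end{equation}
For $\gamma=0$ this is the Shimizu--Morioka system. It has a Lorenz attractor for an open set of $(\alpha,\lambda)$ \cite{CTZ18}. We fix such a pair. The attractor persists for small $\gamma$ (Appendix~\ref{app:attr}).

\begin{theorem}\label{thm:two}
Let $\eta$ be small, let $\gamma=(24\eta)^2$ and let $v^*$ be a typical solution for the Lorenz attractor of \eqref{eq:SM}. Then the task is learnable with two populations, and not with one. For $\gamma=0$, two populations learn the task to any given accuracy once $\eta$ is small enough. In both cases the trained autonomous reservoir has a Lorenz attractor when the accuracy is high enough.
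\end{theorem}

The proof occupies the rest of this subsection.

\subsubsection{Reservoir configuration}

We take $n=2$, $(\ell_1,\ell_2)=(1,2)$ and two identical populations:
\begin{equation}\label{eq:par2}
\omega_1=\omega_2=\frac5\eps,\qquad F=\frac{\sqrt{17}}\eps,\qquad K=\frac{26}\eps+\frac{4\lambda}5,\qquad \Delta=\frac9\eps+\frac{3\lambda}{10}.
\end{equation}
In the normalization $\Delta=1$ of \cite{dJ25}, this amounts to presenting the input slowly.

Let $z=(-1+4\ii)/(2\sqrt{17})$, so that $|z|=1/2$, and let $H=Kz+F$. Then
\[
\eps H/z=\eps K-2-8\ii,\qquad \eps\overline Hz=\tfrac14(\eps K-2+8\ii),\qquad \eps F(z+1/z)=-\tfrac52-6\ii .
\]
Since $\eps\Delta=\frac38(\eps K-2)$, the point $z_1=z_2=z$ is an equilibrium of \eqref{eq:z} for $u=0$.

\subsubsection{The in-phase and anti-phase modes}

Subscripts $+$ and $-$ denote half the sum and half the difference of the two components. Thus $u_+=\eta Z$ and $u_-=X$ during training. To first order, $\zeta_j=a_j+\ii\sigma_j$ is the variation of $c^{-1}\log z_j$. Dividing \eqref{eq:z} by $z_j$ and linearizing gives
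\[
\dot\zeta_j=-\tfrac12\big(H/z+\overline Hz\big)\zeta_j+\tfrac K2\big(\zeta_+-|z|^2\overline{\zeta_+}\big)+\tfrac{\ii F}2(z+1/z)\,u_j .
\]
With $\nu=15+\eps\lambda/2$, the linear part of \eqref{eq:xi} therefore splits into
\begin{align}
\eps\dot a_+&=-\big(\tfrac{21}4+\tfrac{\eps\lambda}5\big)a_++3(u_+-\sigma_+),&
\eps\dot\sigma_+&=3a_+-\tfrac54(u_+-\sigma_+),\label{eq:plus}\\
\eps\dot a_-&=-\nu a_--3\sigma_-+3u_-,&
\eps\dot\sigma_-&=3a_--\nu\sigma_--\tfrac54u_-.\label{eq:minus}
\end{align}
At $\eps=0$ the eigenvalues are $-\frac34$, $-\frac{13}4$ and $-15\pm3\ii$. Hence (H1) holds.

\emph{The in-phase mode.} Put $\tau=28/13$ and define $v_3,y,e_2$ by
\[
\sigma_+=\eta v_3,\qquad a_+=\eps\eta y,\qquad u_+=\sigma_++\eps\tau\eta\,e_2 .
\]
Then \eqref{eq:plus} becomes
\[
\dot v_3=3y-\tfrac54\tau e_2,\qquad \eps\dot y=-\big(\tfrac{21}4+\tfrac{\eps\lambda}5\big)y+3\tau e_2 .
\]
The corresponding entry of $E$ is $\tau(\frac{12}7-\frac54)=1$.

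\emph{The anti-phase mode.} Put $\chi(s)=(s+\nu)^2+9$ and $\chi_0=\chi(0)$. Define $v_1,v_2$ by the invertible relations
\[
\chi_0a_-=\big(3\nu+\tfrac{15}4\big)v_1+3\eps v_2,\qquad 4\chi_0\sigma_-=-(5\nu-36)v_1-5\eps v_2 .
\]
Substitution shows that \eqref{eq:minus} is equivalent to
\[
\dot v_1=v_2,\qquad \eps^2\dot v_2+2\nu\eps v_2=\chi_0(u_--v_1).
\]
The static gain of this mode is $l=-(5\nu-36)/(4\chi_0)=-\frac1{24}+O(\eps)$. Define $e_1$ by
\[
u_-=\frac{\sigma_-}l+\frac{\eps^2e_1}{\chi_0}=v_1+\frac{5\eps v_2}{5\nu-36}+\frac{\eps^2e_1}{\chi_0}.
\]
Then $\dot v_2=e_1-\lambda_\eps v_2$, where
\[
\lambda_\eps=\frac1\eps\Big(2\nu-\frac{5\chi_0}{5\nu-36}\Big)=\frac{(\nu-15)(5\nu+3)}{\eps\,(5\nu-36)}=\lambda+O(\eps).
\]
This cancellation is the purpose of \eqref{eq:par2}. At $\nu=15$ the anti-phase mode has no lag, so it contributes two slow variables instead of one.

The term $cg=\eps^3g$ in \eqref{eq:xi} adds at most $O(\eps)$ to $\dot v$ and to $\eps\dot y$. Hence (H2) holds, with $Jv=(v_2,-\lambda v_2,0)$ and $Ee=(0,e_1,e_2)$.

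\subsubsection{Training and testing}

The target has the form $f=Jv+Eq$ with $q=(X-XZ,\ -\alpha Z+X^2+\gamma Z^2)$. The transfer functions from $u_-$ to $v_1$, $\eps v_2$ and $\eps^2e_1$ are
\[
\frac{\chi_0}{\chi(s)},\qquad \frac{\chi_0\,s}{\chi(s)},\qquad \frac{\chi_0(s^2+\eps\lambda_\eps s)}{\chi(s)} .
\]
The transfer function from $u_+$ to $u_+-\sigma_+$ is $(\tau+O(\eps))s+O(s^2)$, and the one to $a_+$ is $O(s)$. Lemma~\ref{lem:track}, whose error is $O(\eps^3)$ here, now gives
\[
v=(X,\dot X,Z)+O(\eps),\qquad e=(\ddot X+\lambda\dot X,\ \dot Z)+O(\eps),\qquad y=O(1).
\]
This is (H3).

We have $L_0v=(\eta Z-X/24,\ \eta Z+X/24)$. So the functions in (H4) span the same space as
\begin{equation}\label{eq:span2}
1,\quad X,\quad Z,\quad XZ,\quad X^2+(24\eta)^2Z^2 .
\end{equation}
By Lemma~\ref{lem:alg}, no nonzero polynomial in $(X,Z)$ vanishes on the data. This gives (H4), and by Theorem~\ref{thm:lower} it also rules out $P=1$.

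If $\gamma=(24\eta)^2$, then $\Pi q=q$ and $f_0=f$. If $\gamma=0$, then $q$ is within $O(\eta^2)$ of the span of \eqref{eq:span2}. The Gram matrix of \eqref{eq:span2} has an invertible limit as $\eta\to0$, so $f_0=f+O(\eta^2)$. Proposition~\ref{prop:proj} gives the learning statements in both cases. Take $\Ball$ to contain the trapping region. The Lorenz attractor then persists for $\hat f$, and it lies in the attracting manifold of the autonomous reservoir. \qed

As noted in \cite{dJ25}, one population cannot sustain chaos. Its autonomous reservoir is a smooth planar flow on $0<|z_1|\le1$, so by the Poincar\'e--Bendixson theorem its recurrent orbits are stationary or periodic. This completes Theorem~\ref{thm:main}(b).

\subsection{CL-reservoir for $P=M$: three populations learn the Lorenz system}\label{sec:M}

For $0\ne w\in\R^M$, let $\mathcal V_w$ be the $(2M+1)$-dimensional space spanned by $1$, $v_j$ and $(w\cdot v)v_j$, $j=1,\dots,M$.

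\begin{theorem}\label{thm:M}
Let $f$ be a vector field on $\R^M$ with components in $\mathcal V_w$, and let $u=v^*$. Suppose that no nonzero element of $\mathcal V_w$ vanishes on the training data. Then the task is learnable with $M$ populations. One can take $\ell_j=j$ and any fixed $\Delta>0$, for instance $\Delta=1$.
\end{theorem}

The class contains the Lorenz, Chen and R\"ossler systems, in any affine coordinates. The proof takes the next three steps.

\subsubsection{Reservoir configuration}

Choose $b\in\R^M$ with $0<|b_j|<1/\sqrt2$ and $\sum_jb_j>0$. Put $\varphi_j=\arccos b_j$ and $D=\operatorname{diag}(b)$. We take $n=1$ and
\begin{equation}\label{eq:parM}
F=\frac1\eps,\qquad K=\frac\kappa\eps,\qquad
\omega_j=\frac1\eps\Big(\sin\varphi_j+\frac\kappa M\sum_k\sin(\varphi_j-\varphi_k)\Big).
\end{equation}
At $\eps=0$ and $u=0$, the point $\rho_j=1$, $\psi_j=\varphi_j$ is an equilibrium of \eqref{eq:polar} in the time $t/\eps$. Linearization gives, at $\eps=0$,
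\[
A=\begin{pmatrix}-G&0\\A_{21}&-(\kappa\Lap+D)\end{pmatrix},\qquad B=\begin{pmatrix}0\\D\end{pmatrix}.
\]
The block $A_{21}$ will play no role, $G$ is diagonal, and
\[
G_{jj}=b_j+\frac\kappa M\sum_k\cos(\varphi_j-\varphi_k),\qquad
(\Lap\sigma)_j=\frac1M\sum_k\cos(\varphi_j-\varphi_k)(\sigma_j-\sigma_k).
\]
All $\varphi_j$ lie in $(\pi/4,3\pi/4)$, so all cosines in these sums are positive. Hence $\Lap$ is symmetric and positive semidefinite, with kernel spanned by $\one=(1,\dots,1)$. Since $\one^\top D\one>0$, both $\kappa\Lap+D$ and $G$ are positive definite for large $\kappa$. Then (H1) holds. For small $\eps>0$ the equilibrium lies inside the unit disc, because $\rho_j^*=1-\eps\Delta/G_{jj}+O(\eps^2)$.

\subsubsection{Training and testing}

Split $S=-A^{-1}B$ into its $a$-rows $S_a$ and its $\sigma$-rows $L_\eps$. Then $S_a=O(\eps)$, and $L_0=(\kappa\Lap+D)^{-1}D$ is invertible. Define $v,y,e$ by
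\[
\sigma=L_\eps v,\qquad a=S_av+\eps y,\qquad u=v+\eps D^{-1}L_0\,e .
\]
Thus $\xi=Sv+\eps(y,0)$. Using $AS=-B$ and $c=\eps^2$, equation \eqref{eq:xi} becomes
\[
S\dot v+\eps(\dot y,0)=BD^{-1}L_0e+A(y,0)+\eps g .
\]
Its $\sigma$-rows and $a$-rows give
\[
\dot v=e+L_0^{-1}A_{21}y+O(\eps),\qquad \eps\dot y=-Gy+O(\eps).
\]
So (H2) holds with $R_\eps=L_\eps^{-1}$, $J=0$, $E_3=0$ and $E=I$.

By Lemma~\ref{lem:track} and the block form of $A$, during training
\[
a=S_au+O(\eps^2),\qquad \sigma=L_\eps u-\eps(\kappa\Lap+D)^{-1}L_0\dot u+O(\eps^2).
\]
As $L_0^{-1}(\kappa\Lap+D)^{-1}=D^{-1}$, we get $v=u-\eps D^{-1}L_0\dot u+O(\eps^2)$. Hence $e=\dot u+O(\eps)=f(v^*)+O(\eps)$ and $y=O(\eps)$. This is (H3) with $q=f$. Whenever (H4) holds, the learned vector field is therefore $f_0=\Pi f$.

\subsubsection{Strong coupling turns squares into products}

It remains to choose $b$ and $\kappa$. Regard $\sigma=L_0v$ as a list of linear forms in $v$, and put $x_j=\kappa(\sigma_j-\sigma_1)$, so that $x_1=0$. Since $L_0^{-1}=I+\kappa D^{-1}\Lap$,
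\[
v=\sigma_1\one+D^{-1}\Lap x+x/\kappa .
\]
As $\kappa\to\infty$, the linear map $(\sigma_1,x_2,\dots,x_M)\mapsto v$ converges to $v=\sigma_1\one+D^{-1}\Lap x$. This limit is invertible. Indeed $\one^\top\Lap=0$ gives $b\cdot v=\sigma_1\sum_jb_j$, which determines $\sigma_1$, and then $\Lap x$ determines $x$ because $x_1=0$. Thus $\sigma_1,x_2,\dots,x_M$ converge to a basis of the linear forms in $v$, whose first element is a multiple of $b\cdot v$.

The span of the functions in (H4) has the basis
\[
1,\qquad v_1,\dots,v_M,\qquad \sigma_1^2,\qquad \kappa(\sigma_j^2-\sigma_1^2)=2\sigma_1x_j+x_j^2/\kappa\quad(j\ge2).
\]
As $\kappa\to\infty$, these polynomials converge coefficientwise to a basis of $\mathcal V_b$.

Rescale $w$, which does not change $\mathcal V_w$, so that $|w_j|\le1/2$ and $\sum_jw_j\ge0$. Then there are admissible $b$ arbitrarily close to $w$. Taking $b$ close to $w$, and then $\kappa$ large, we obtain a basis of the span as close as we like to a fixed basis of $\mathcal V_w$. By assumption the Gram matrix of that fixed basis on the data is invertible. So (H4) holds, and the coefficients of $\Pi f$ are as close as we like to those of the projection of $f$ onto $\mathcal V_w$, which is $f$ itself. Hence we can arrange $\|f_0-f\|_{C^r(\Ball)}\le\delta'$. Proposition~\ref{prop:proj} completes the proof of Theorem~\ref{thm:M}. \qed

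\subsubsection{The Lorenz system}

Now let $u=(X,Y,Z)$ solve
\begin{equation}\label{eq:lorenz}
\dot X=10(Y-X),\qquad \dot Y=28X-Y-XZ,\qquad \dot Z=XY-\tfrac83Z .
\end{equation}
Here $w=(1,0,0)$. In \eqref{eq:parM} one can take $\varphi_1=\pi/3$ and $\varphi_2=\varphi_3$ slightly below $\pi/2$. Lebesgue almost every solution starting in the trapping region of the Lorenz attractor is typical (Appendix~\ref{app:attr}).

\begin{corollary}\label{cor:lorenz}
A typical solution of \eqref{eq:lorenz} is learnable with three populations. With one or two populations, the training and testing errors have a positive lower bound independent of the configuration.

Let $\Ball$ contain the trapping region and let the accuracy $\delta$ tend to zero. Then for small $\delta$ the trained three-population reservoir has a Lorenz attractor, which attracts the testing solution and carries a unique physical measure. The image of this measure under $\hat u$ converges weakly to the physical measure of \eqref{eq:lorenz}. Its three largest Lyapunov exponents converge to those of \eqref{eq:lorenz}, and the other three tend to $-\infty$.
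\end{corollary}

The first paragraph follows from Theorems~\ref{thm:lower} and~\ref{thm:M}, since by Lemma~\ref{lem:alg} no nonzero polynomial vanishes on the data. It is Theorem~\ref{thm:main}(a). The second paragraph is proved in Appendix~\ref{app:attr}.

\begin{remark}
Three squares of independent linear forms $\sigma_j$ never span both $XY$ and $XZ$ exactly. Otherwise each product would be a diagonal form of rank two, and its two factors would be combinations of two of the $\sigma_j$, with $X$ involving both. The pair would be the same for both products, so $X,Y,Z$ would be dependent. The four squares $(X\pm Y)^2$, $(X\pm Z)^2$ do span them. This may be related to the threshold seen in \cite{dJ25}. Three squares succeed only in a limit, which we reach with frequencies $\omega_j$ comparable to $K$. The frequencies reported in \cite{dJ25} are less than one percent of $F$.
\end{remark}

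\begin{remark}
Setting $\Delta=0$ and $\rho_j\equiv1$ in \eqref{eq:polar} gives the finite network of \cite{dJNN25} with $M$ oscillators. The proof of Theorem~\ref{thm:M} applies to it once the variables $a$ and $y$ are deleted. So three individual Kuramoto oscillators also learn the Lorenz system to any accuracy.
\end{remark}

\section{Concluding remarks and future work}\label{sec:conc}

The threshold of four populations is not a property of the mean field reservoir computer. Three populations are necessary and sufficient for the Lorenz task of \cite{dJ25}, and two are necessary and sufficient for learning a chaotic attractor at all. The formulas for the configurations use little information about the target: the common factor $w$ in \eqref{eq:parM} and the damping $\lambda$ in \eqref{eq:par2}. The remaining coefficients are found by training.

The constructions are asymptotic. We give no numerical value for how small $\eps$ must be, and convergence during wipe-out is proved only for an open set of initial states. The input scaling is small, so the weights are large and the reservoir will be sensitive to measurement noise. The smallest useful $P$ at a given noise level, or with finitely many oscillators per population, may well be larger.

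Two questions about the noiseless model remain open. We do not know whether two populations can learn the classical Lorenz system from two linear observables. We also do not know the minimal number of populations for quadratic vector fields without a common factor.

\appendix
\section*{Appendix}

\section{Proofs for fast reservoirs}\label{app:fast}

\subsection{Wipe-out: proof of Lemma~\ref{lem:track}}

Let $\tilde\xi$ be the sum in the lemma. It is bounded on $[-T_{\rm wipe},T_{\rm train}]$. Since $AS=-B$, telescoping gives
\[
\eps\dot{\tilde\xi}-A\tilde\xi-Bu=\eps^{n+1}A^{-n}Su^{(n+1)}=O(c).
\]
The unscaled deviation $c\xi$ satisfies a smooth equation with input $cu$ and linear part $(A,B)$. Hence $x=c(\xi-\tilde\xi)$ satisfies
\[
\eps\dot x=Ax+O(|x|^2+c^2)
\]
in a ball $|x|\le x_0$ that does not depend on $\eps$.

Let $V=x^\top\Sigma x$, where $\Sigma$ is the positive definite solution of $A^\top\Sigma+\Sigma A=-I$ at $\eps=0$. For small $x_0$ and $\eps$ there is a constant $k_0>0$ with
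\[
\eps\dot V=-|x|^2+O(\eps|x|^2+|x|^3+c^2|x|)\le-k_0V+O(c^4).
\]
So a fixed small sublevel set of $V$ is forward invariant. Solutions starting in it satisfy $V=O(\exp(-k_0T_{\rm wipe}/\eps))+O(c^4)$ for $t\ge0$. Since $c$ is a power of $\eps$, this gives $x=O(c^2)$, that is, $\xi-\tilde\xi=O(c)$. \qed

\subsection{Training and testing: proof of Proposition~\ref{prop:proj}}

\emph{Training.} Let $\Phi_\eps(v)=[1,\sigma,\sigma^2]$ with $\sigma=L_\eps v$. By the definition of $\sigma$, we have $\Phi_\eps=Qh(\psi)$ for an invertible matrix $Q$ with $\|Q\|=O(c^{-2})$. Write $R_\eps\sigma=\tilde R\Phi_\eps$, where $\tilde R$ is bounded. Every weight matrix can be written uniquely as
\[
W=(\tilde R+\Gamma_\eps\Theta)Q,\qquad\text{and then}\qquad Wh-u=\Gamma_\eps(\Theta\Phi_\eps-e).
\]
The normal equations of ridge regression are $\langle(Wh-u)h^\top\rangle+\beta W=0$. Multiplying by $\Gamma_\eps^{-1}$ on the left and by $Q^\top$ on the right gives
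\[
\Theta\big(\langle\Phi_\eps\Phi_\eps^\top\rangle+\beta QQ^\top\big)=\langle e\,\Phi_\eps^\top\rangle-\beta\,\Gamma_\eps^{-1}\tilde RQQ^\top .
\]
By \eqref{eq:scal}, $\beta\|Q\|^2=O(c)$ and $c\|\Gamma_\eps^{-1}\|=O(\eps)$. With (H3) and (H4), the solution is unique and equals
\[
\Theta=\Theta_0+O(\eps),\qquad
\Theta_0=\langle q(v^*)\Phi_0(v^*)^\top\rangle\,\langle\Phi_0(v^*)\Phi_0(v^*)^\top\rangle^{-1}.
\]
By the definition of $\Pi$, we have $\Theta_0\Phi_0=\Pi q$.

\emph{The invariant manifold.} Replacing $u$ by $Wh$ means setting $e=\Theta\Phi_\eps(v)$ in \eqref{eq:std}. The result is a fast-slow system that is smooth in $(v,y,\Theta,\eps)$. We treat $\Theta$ as a parameter near $\Theta_0$. The critical manifold is $y=G^{-1}E_3\Theta\Phi_0(v)$, and its normal linearization is the Hurwitz matrix $-G$.

We apply Fenichel's theorem \cite{Fen79,Jon95} over a slightly larger ball than $\Ball$. It states that, for small $\eps$, this manifold continues to a locally invariant graph over $v$ that is $C^{r+1}$ in $(v,\Theta,\eps)$ up to $\eps=0$. It also states that a fixed neighbourhood of the graph has an invariant $C^r$ foliation by stable fibres, which contract at a rate of order $1/\eps$.

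At $\eps=0$ the vector field on the graph is $Jv+E\Theta\Phi_0(v)$. For the trained $\Theta$ we obtain $\hat f=f_0+O(\eps)$ in $C^r(\Ball)$. Also $\hat u=R_\eps L_\eps v+\Gamma_\eps\Theta\Phi_\eps=Cv+O(\eps)$.

\emph{Testing.} Put $\tilde y=y-G^{-1}E_3\Theta\Phi_0(v)$. While $(v,y)$ stays in a bounded set,
\[
\dot v=f_0(v)+E_2\tilde y+O(\eps),\qquad \eps\dot{\tilde y}=-G\tilde y+O(\eps).
\]
By (H3), testing starts with $v=v^*(T_{\rm train})+O(\eps)$ and $\tilde y=O(1)$. Hence, for some $k_1>0$,
\[
|\tilde y|=O\big(\exp(-k_1(t-T_{\rm train})/\eps)\big)+O(\eps),
\]
and the integral of $|\tilde y|$ over the testing interval is $O(\eps)$. By Gronwall's inequality, as long as $v\in\Ball$,
\[
|v-v^*|\le C_2\|f_0-f\|_{C^0(\Ball)}+O(\eps),
\]
where $C_2$ depends only on $T_{\rm test}$ and the Lipschitz constant of $f$ on $\Ball$. For small $\delta'$ and $\eps$, this keeps $v$ in $\Ball$ throughout testing and proves (i) and (ii) of Definition~\ref{def:learn}.

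After a time $O(\eps|\log\eps|)$ the solution is within $O(\eps)$ of the invariant manifold, so it lies on a stable fibre. Following that fibre back to $t=T_{\rm train}$, its base point is within $O(\eps|\log\eps|)$ of $v^*(T_{\rm train})$. This proves (iii). \qed

\section{Lorenz attractors}\label{app:attr}

\subsection{Known results}

We use three published results. The first two rest on computer-assisted proofs.
\begin{itemize}
\item[(F1)] For an open set of $(\alpha,\lambda)$, the Shimizu--Morioka system has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov \cite{CTZ18}. Such an attractor is transitive and contains infinitely many periodic orbits. Every orbit in its trapping region has a positive maximal Lyapunov exponent. The defining conditions persist under $C^1$-small perturbations.
\item[(F2)] The system \eqref{eq:lorenz} has a trapping region $U$ and a $C^2$ neighbourhood in which every vector field $\hat f$ has a transitive singular hyperbolic attractor in $U$, its Lorenz attractor \cite{Tuc02}. This attractor contains infinitely many periodic orbits \cite{AP10}. It is the support of a unique physical measure $\mu_{\hat f}$, which is ergodic and whose basin has full volume in $U$ \cite{APPV09}. The measure depends weakly continuously on $\hat f$. The logarithm $j_{\hat f}(v)$ of the area expansion of the time-one map along the centre-unstable plane is jointly continuous in $\hat f$ and in the point $v$ of the attractor \cite[Section 1.2]{Ara21}.
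\item[(F3)] Consider the Lorenz system $f$ with Prandtl number $s\ne0$ and with $\mathsf b$ in place of $8/3$. A nonconstant polynomial $p$ dividing $f\cdot\nabla p$ can exist only if $\mathsf b\in\{0,1,4,2s,6s-2\}$ \cite{LZ02,SD02}. In particular there is none for \eqref{eq:lorenz}.
\end{itemize}
By (F2), almost every solution of \eqref{eq:lorenz} in $U$ is typical.

\subsection{Typical data satisfy no polynomial relation}

\begin{lemma}\label{lem:alg}
No nonzero polynomial in $(X,Y,Z)$ vanishes on a segment of a typical solution of \eqref{eq:lorenz}. No nonzero polynomial in $(X,Z)$ vanishes on a segment of a typical solution of \eqref{eq:SM}.
\end{lemma}

\begin{proof}
Suppose that $p\ne0$ vanishes on a segment. Solutions are analytic in time, so some irreducible factor of $p$ vanishes on the whole forward orbit. We replace $p$ by this factor. Then $p$ and $f\cdot\nabla p$ both vanish on the orbit, and hence on the attractor.

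If these two polynomials were coprime, their common real zeros would form an algebraic set of dimension at most one. Such a set is a finite union of points and arcs and cannot contain infinitely many disjoint closed curves. This contradicts (F1) or (F2). So $p$ divides $f\cdot\nabla p$.

For \eqref{eq:lorenz} this is excluded by (F3). For \eqref{eq:SM}, the coefficient of $Y$ in $f\cdot\nabla p$ is $\partial_Xp$. So $p$ divides $\partial_Xp$, which forces $\partial_Xp=0$. Then $Z$ is constant along the solution. By \eqref{eq:SM}, $X$ is constant too and $Y=0$, so the solution is stationary and not typical.
\end{proof}

\subsection{Proof of the second part of Corollary~\ref{cor:lorenz}}

By Definition~\ref{def:learn}(ii), $\hat f\to f$ in $C^2(\Ball)$ as $\delta\to0$. So for small $\delta$, (F2) gives a Lorenz attractor of $\hat f$ in $U$. The invariant manifold is normally attracting, so this set is an attractor of the autonomous reservoir. By (iii), the testing solution lies on the stable fibre of a point of $U$, and it therefore converges to the attractor.

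The stable foliation is $C^r$, so the basin of $\mu_{\hat f}$ has full volume near the attractor. Since $|\hat u-v|\le\delta$ on the manifold, the image of $\mu_{\hat f}$ under $\hat u$ converges weakly to $\mu_f$.

The flow direction lies in the centre-unstable plane and has Lyapunov exponent zero. The three exponents tangent to the manifold are therefore
\[
\lambda_1=\int j_{\hat f}\,d\mu_{\hat f},\qquad \lambda_2=0,\qquad \lambda_3=\int\operatorname{div}\hat f\,d\mu_{\hat f}-\lambda_1 .
\]
By the continuity statements in (F2), they converge to the exponents of \eqref{eq:lorenz}. The three transverse exponents are at most $-1/\delta$ by (iii). \qed

\end{document}
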